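\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheoremstyle{named}{}{}{\itshape}{}{\bfseries}{.}{.5em}{#1 \thmnote{#3}}
\theoremstyle{named}
\newtheorem*{namedtheorem}{Theorem}

\DeclareMathOperator{\GT}{GT}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\abs}{abs}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}

\title[Okounkov's conjecture for two rows]{Gelfand-Tsetlin slices and labeled trees:\\ Okounkov's conjecture for two rows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

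\begin{abstract}
Okounkov conjectured that the Littlewood-Richardson coefficient $c^\nu_{\lambda\mu}$ is a log-concave function of the triple $(\lambda,\mu,\nu)$. The conjecture is known to fail in general. We prove that it holds, in every rank and in every direction, when $\mu$ has at most two rows, and we show that it fails when $\mu$ is allowed six rows. In particular, the number of integer points in a weight slice of a two-row Gelfand-Tsetlin polytope is log-concave jointly in the shape and the weight. These slices need not be lattice polytopes. We replace them by polytopes of labeled trees, choosing the tree according to the direction in which the parameters move.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Let $\lambda\in\Z^n_{\geq0}$ be a partition. The \textbf{Gelfand-Tsetlin polytope} $\GT(\lambda)$ consists of the sequences of rows $x^{(1)},\ldots,x^{(n)}$, with $x^{(k)}\in\mathbb{R}^k$ and $x^{(n)}=\lambda$, that interlace:
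\[x^{(k+1)}_i\geq x^{(k)}_i\geq x^{(k+1)}_{i+1}\qquad\mbox{for } 1\leq i\leq k<n.\]
Write $|x|$ for the sum of the entries of a vector $x$. For $w\in\Z^n_{\geq0}$, the \textbf{weight slice} $\GT(\lambda,w)$ is cut out of $\GT(\lambda)$ by the equations $|x^{(k)}|=w_1+\cdots+w_k$ for $1\le k\le n$. Its number of integer points is the Kostka number $K_{\lambda w}$.

Liu, M\'esz\'aros and St.~Dizier \cite{LMS} studied $\GT(\lambda)$ as a marked order polytope and as a flow polytope, and obtained log-concavity results for the coefficients of volume polynomials. For integer points, Leake and Mohammadi Yekta \cite{LY} recently proved that the count for a flow polytope, or for any polytope given by a unimodular system, is log-concave along every line of right-hand sides. This settled the case of lines in a question of Barvinok \cite{Bar}. Weight slices are outside the scope of that theorem, since they can have nonintegral vertices \cite{DM}, even when $\lambda$ has two rows. Huh, Matherne, M\'esz\'aros and St.~Dizier \cite{HMMS} proved that $K_{\lambda w}$ is log-concave when $\lambda$ is fixed and $w$ moves in a root direction $e_i-e_j$. For two rows we obtain all directions, and the shape may move as well.

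\begin{theorem}
\label{thm:kostka}
Let $\lambda,\lambda^+,\lambda^-$ be partitions with at most two rows, and let $w,w^+,w^-\in\Z^n_{\geq0}$. If $\lambda^++\lambda^-=2\lambda$ and $w^++w^-=2w$, then
\[K_{\lambda^+w^+}\,K_{\lambda^-w^-}\leq K_{\lambda w}^2.\]
\end{theorem}

Kostka numbers are special Littlewood-Richardson coefficients, and Okounkov \cite{Ok} conjectured that $\log c^\nu_{\lambda\mu}$ is a concave function of $(\lambda,\mu,\nu)$. Chindris, Derksen and Weyman \cite{CDW} found counterexamples in large rank. Positive results valid in all ranks have been obtained by restricting the direction. Besides \cite{HMMS}, Lam, Postnikov and Pylyavskyy \cite{LPP} treated the segment from $(\lambda,\mu,\nu)$ to $(\mu,\lambda,\nu)$; see \cite{Sp,LN} for recent extensions. Our main theorem places no restriction on the direction, on the rank, or on $\lambda$ and $\nu$.

\begin{theorem}
\label{thm:main}
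Let $(\lambda^+,\mu^+,\nu^+)$ and $(\lambda^-,\mu^-,\nu^-)$ be triples of partitions whose midpoint $(\lambda,\mu,\nu)$ is again a triple of partitions. If $\mu$ has at most two rows, then
\[c^{\nu^+}_{\lambda^+\mu^+}\;c^{\nu^-}_{\lambda^-\mu^-}\leq\left(c^{\nu}_{\lambda\mu}\right)^2.\]
\end{theorem}

When $\mu$ has one row, the coefficients are $0$ or $1$ and the statement follows from Pieri's rule. With two rows they are unbounded, and they count integer points in polytopes of unbounded dimension. To our knowledge, neither theorem was previously known. Some bound on the number of rows is necessary: Proposition \ref{prop:six} gives counterexamples in which $\mu$ has six rows. We have not been able to decide the cases of three, four and five rows. We also do not know whether $K_{\lambda w}$ is log-concave in $w$ along every line for a general fixed $\lambda$.

The proof uses an induction that Csikv\'ari and Imolay \cite{CI} devised for graph orientations and that was extended to unimodular systems in \cite{LY}. That induction requires unimodularity only for a rounding step, and only in the direction of the inequality being proved. The rounding step fails for Gelfand-Tsetlin patterns. However, each trivalent tree gives another polytope with the same number of integer points, and we show that for every direction some tree makes the rounding possible.

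\medskip

\noindent{\bf Roadmap of the paper.} Section \ref{sec:trees} expresses two-row Kostka numbers through invariants of $SL_2$ and labeled trees. Section \ref{sec:criterion} isolates the rounding property and shows that it implies log-concavity. Section \ref{sec:halving} establishes this property for suitable trees and proves Theorem \ref{thm:kostka}. Section \ref{sec:lr} contains the proof of Theorem \ref{thm:main} and the six-row counterexample.

\section{Gelfand-Tsetlin slices as polytopes of labeled trees}
\label{sec:trees}

The material in this section is classical. We include it to fix the lattices used later.

\subsection{Background on invariants of $SL_2$}

Let $V_a=\Sym^a\C^2$ be the irreducible representation of $SL_2$ of dimension $a+1$. For $r\in\Z^n_{\geq0}$, set
\[M(r)=\dim\left(V_{r_1}\otimes\cdots\otimes V_{r_n}\right)^{SL_2}.\]
This number vanishes when $|r|$ is odd, and it is unchanged by appending zeros to $r$.

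Let $W$ be a polynomial representation of $GL_2$ that is homogeneous of degree $d$. Distinct partitions $\mu=(\mu_1,\mu_2)$ of $d$ restrict to distinct self-dual representations $V_{\mu_1-\mu_2}$ of $SL_2$. Hence the coefficient of the Schur polynomial $s_\mu(p,q)$ in the character of $W$ is
\begin{equation}
\label{eq:mult}
\dim\left(W\otimes V_{\mu_1-\mu_2}\right)^{SL_2}.
\end{equation}
Applying this to $h_{w_1}\cdots h_{w_n}=\sum_\lambda K_{\lambda w}s_\lambda$ gives
\begin{equation}
\label{eq:kostka}
K_{\lambda w}=M(w_1,\ldots,w_n,\lambda_1-\lambda_2)
\end{equation}
whenever $\lambda$ has at most two rows and $|\lambda|=|w|$.

\begin{lemma}
\label{lem:monotone}
For $r\in\Z^n_{\geq0}$ and $i\neq j$, we have $M(r)\leq M(r+e_i+e_j)$.
\end{lemma}
\begin{proof}
The number $M(r)$ is the dimension of the space of invariant polynomials of multidegree $r$ in $n$ vectors $v_1,\ldots,v_n\in\C^2$. Multiplication by $\det(v_i,v_j)$ embeds this space into the corresponding space for $r+e_i+e_j$.
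\end{proof}

\subsection{Labeled trees}

Let $T$ be a tree with leaves $1,\ldots,n$, where $n\geq3$, all of whose other vertices have degree three. We call $T$ \textbf{trivalent} and call its vertices of degree three \textbf{nodes}. An edge containing a leaf is \textbf{pendant}. A \textbf{corner} is a pair $(v,e)$, where $v$ is a node and $e$ is an edge at $v$. Let $S$ be the set of corners.

\begin{definition}
Let $\Lambda_T$ be the group of labelings $x\in\Z^{E(T)}$ in which the three labels at each node have even sum. If $e,f,g$ are the edges at a node $v$, the \textbf{slack} of $x\in\Lambda_T$ at the corner $(v,e)$ is the integer
\[s_{v,e}(x)=\frac{x_f+x_g-x_e}{2}.\]
\end{definition}

Since $x_e=s_{v,f}(x)+s_{v,g}(x)$, the map $s\colon\Lambda_T\to\Z^S$ is injective. Denote its image by $L_T$. Let $\pi\colon L_T\to\Z^n$ be the homomorphism that sends $s(x)$ to the list of labels of $x$ on the pendant edges.

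\begin{lemma}
\label{lem:tree}
For every trivalent tree $T$ with $n$ leaves and every $r\in\Z^n_{\geq0}$,
\[M(r)=\#\{y\in L_T\mid y\geq0,\ \pi(y)=r\}.\]
\end{lemma}
\begin{proof}
By the Clebsch-Gordan rule, $V_c$ occurs in $V_a\otimes V_b$ once if $\frac{a+b-c}{2}$, $\frac{a+c-b}{2}$ and $\frac{b+c-a}{2}$ are all nonnegative integers, and does not occur otherwise. This is the case $n=3$. For $n>3$, choose two leaves $i,j$ adjacent to the same node. Decompose $V_{r_i}\otimes V_{r_j}$, delete the two leaves, and apply induction.
\end{proof}

We also record a parity rule. Let $x\in\Lambda_T$ and let $e$ be an edge. Summing the parity conditions over the nodes on one side of $e$ gives
\begin{equation}
\label{eq:parity}
x_e\equiv\sum_{i\mbox{ \scriptsize a leaf on that side}}\pi(s(x))_i\pmod 2.
\end{equation}

\begin{remark}
\label{rem:caterpillar}
Gelfand-Tsetlin patterns with two nonzero entries per row correspond to the caterpillar tree, whose nodes lie on a path. The labels along the path are the differences $x^{(k)}_1-x^{(k)}_2$. For $\lambda=(3,3,0,0,0,0)$ and $w=(1^6)$, exactly one point of $\GT(\lambda,w)$ satisfies $x^{(3)}_1=x^{(3)}_2$. This point is a vertex, and its third row is $(\frac32,\frac32,0)$. So this slice is not a lattice polytope.
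\end{remark}

\section{Lattices with the halving property}
\label{sec:criterion}

In this section $S$ is any finite set, $L\subseteq\Z^S$ is any subgroup, and $\pi\colon L\to\Z^n$ is a homomorphism. We assume that
\[F(r)=\#\{y\in L\mid y\geq0,\ \pi(y)=r\}\]
is finite for all $r\in\Z^n$. Inequalities between vectors are coordinatewise, and $\abs(y)$ denotes the vector of absolute values of the coordinates of $y$.

\begin{definition}
\label{def:halving}
The pair $(L,\pi)$ has the \textbf{halving property} in the direction $\delta\in\Z^n$ if the following holds. For every $y\in L$ with $\pi(y)=2\delta$, there is a $y'\in L$ with $\pi(y')=\delta$ such that each coordinate of $y'$ lies weakly between $0$ and the corresponding coordinate of $y$.
\end{definition}

The last condition is equivalent to $\abs(y-2y')\leq\abs(y)$. The vector $y$ may have coordinates of both signs.

\begin{theorem}
\label{thm:criterion}
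If $(L,\pi)$ has the halving property in the direction $\delta$, then $F(r+\delta)F(r-\delta)\leq F(r)^2$ for all $r\in\Z^n$.
\end{theorem}

The argument below is an adaptation of those in \cite[Section 5]{CI} and \cite{LY}, with Definition \ref{def:halving} in place of unimodularity. For a coset $\Gamma$ of $2L$ in $L$, a vector $c\in\Z^S_{\geq0}$, and $j\in\{-1,0,1\}$, let
\[N_j(\Gamma,c)=\#\{d\in\Gamma\mid\abs(d)\leq c,\ \pi(d)=2j\delta\}.\]
Since $\Gamma=-\Gamma$, we have $N_{-1}(\Gamma,c)=N_1(\Gamma,c)$.

\begin{lemma}
\label{lem:center}
If $(L,\pi)$ has the halving property in the direction $\delta$, then $N_1(\Gamma,c)\leq N_0(\Gamma,c)$ for all $\Gamma$ and $c$.
\end{lemma}
\begin{proof}
We first claim that for $j\in\{0,1\}$,
\begin{equation}
\label{eq:square}
N_j(\Gamma,c)^2=\sum_{\substack{u\in L,\ \pi(u)=0\\ \abs(u)\leq c}}N_j\bigl(\Gamma-u,\;c-\abs(u)\bigr).
\end{equation}
The left side equals $N_j(\Gamma,c)N_{-j}(\Gamma,c)$. It therefore counts the pairs $d,d'\in\Gamma$ with $\abs(d)\le c$, $\abs(d')\leq c$ and $\pi(d)=-\pi(d')=2j\delta$. Put $u=(d+d')/2$ and $b=(d-d')/2$. As $\Gamma+\Gamma=2L$, we have $u\in L$ and $b=d-u\in\Gamma-u$. Conversely, any $u\in L$ and $b\in\Gamma-u$ give elements $d=u+b$ and $d'=d-2b$ of $\Gamma$. The two bounds on $d$ and $d'$ together say that $\abs(u)+\abs(b)\leq c$. The conditions on $\pi(d)$ and $\pi(d')$ say that $\pi(u)=0$ and $\pi(b)=2j\delta$. This proves \eqref{eq:square}.

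Now induct on $|c|$, for all cosets simultaneously, and abbreviate $N_j=N_j(\Gamma,c)$. The term $u=0$ of \eqref{eq:square} is $N_j$ itself. Every other term involves a vector $c-\abs(u)$ with smaller sum, and there are no other terms if $c=0$. The inductive hypothesis gives
\[N_1^2-N_1\leq N_0^2-N_0.\]
We may assume that $N_1\geq1$, so that some $d$ is counted by $N_1$. Apply the halving property to $y=d$. The vector $d-2y'$ lies in $\Gamma$, has image $0$ under $\pi$, and satisfies $\abs(d-2y')\leq\abs(d)\leq c$. Thus $N_0\geq1$. Since $t^2-t$ is strictly increasing for $t\geq1$, it follows that $N_1\leq N_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criterion}]
Send a pair of nonnegative vectors $y,\tilde y\in L$ to $z=y+\tilde y$ and $d=y-\tilde y$. This is a bijection onto the pairs $(z,d)$ with $z\in L$, $d\in z+2L$ and $\abs(d)\leq z$. Consequently, for $j\in\{0,1\}$,
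\[F(r+j\delta)F(r-j\delta)=\sum_{\substack{z\in L,\ z\geq0\\ \pi(z)=2r}}N_j(z+2L,z).\]
Lemma \ref{lem:center} compares the two sums term by term.
\end{proof}

\section{Labeled trees as lattices with the halving property}
\label{sec:halving}

By Lemma \ref{lem:tree}, any trivalent tree may be used to count $M(r)$. The halving property, on the other hand, depends on the tree.

\begin{remark}
Take the caterpillar with six leaves and $\delta=(1^6)$. Label the middle edge $0$ and all other edges $2$, and let $y$ be the vector of slacks. Then $\pi(y)=2\delta$. The label of the middle edge is the sum of two coordinates of $y$, both of which vanish. A vector $y'$ as in Definition \ref{def:halving} would therefore have label $0$ on the middle edge, whereas \eqref{eq:parity} forces an odd label. The labeling $y$ is twice the nonintegral vertex of Remark \ref{rem:caterpillar}.
\end{remark}

\begin{definition}
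Fix $\delta\in\Z^n$, and call the leaf $i$ \textbf{odd} if $\delta_i$ is odd. A trivalent tree is \textbf{adapted} to $\delta$ if every node is adjacent to either zero or two odd leaves.
\end{definition}

The idea of pairing off odd leaves comes from work on toric degenerations of the ring of invariants of points on a line, where it is used to obtain generators in degree one \cite{HMSV,Man}. There the tree is matched to the weight $r$, and the vectors to be decomposed are nonnegative. Here it is matched to the direction $\delta$, and we must decompose vectors with arbitrary signs.

\begin{proposition}
\label{prop:halving}
If $T$ is adapted to $\delta$, then $(L_T,\pi)$ has the halving property in the direction $\delta$.
\end{proposition}
\begin{proof}
Let $y=s(x)$ with $x\in\Lambda_T$ and $\pi(y)=2\delta$. By \eqref{eq:parity}, every label of $x$ is even. Write $x=2h$, so that the pendant labels of $h$ are the entries of $\delta$. Call an edge $e$ \textbf{active} if it is not pendant and $h_e$ is odd. We will choose a sign $\varepsilon_e=\pm1$ for each active edge, put $\varepsilon_e=0$ on all other edges, and take
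\[x'=h+\varepsilon,\qquad y'=s(x').\]
Whatever the signs, the odd labels of $x'$ are exactly those on the pendant edges at odd leaves. Since $T$ is adapted to $\delta$, it follows that $x'\in\Lambda_T$ and $\pi(y')=\delta$.

Let $e,f,g$ be the edges at a node $v$, and set
\[\sigma_{v,e}=h_f+h_g-h_e,\qquad \eta_{v,e}=\varepsilon_f+\varepsilon_g-\varepsilon_e.\]
Then $y_{v,e}=\sigma_{v,e}$ and $y'_{v,e}=(\sigma_{v,e}+\eta_{v,e})/2$. So $y'_{v,e}$ lies weakly between $0$ and $y_{v,e}$ exactly when
\begin{equation}
\label{eq:goal}
|\eta_{v,e}|\leq|\sigma_{v,e}|.
\end{equation}
The integers $\sigma_{v,e}$ and $\eta_{v,e}$ have the same parity, because $y'_{v,e}$ is an integer. Hence \eqref{eq:goal} is automatic if $|\eta_{v,e}|\leq1$. It also holds if $|\eta_{v,e}|=2$ and $\sigma_{v,e}\neq0$. At each node $v$ we impose the following rule on the signs.
\begin{itemize}
\item If at most one edge at $v$ is active, we impose nothing. Then $|\eta|\leq1$ at all three corners.
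\item If all three edges at $v$ are active, we give them the same sign. Then $|\eta|=1$ at all three corners.
\item If $f$ and $g$ are active, $e$ is not, and $h_e\neq h_f+h_g$, we require $\varepsilon_f=\varepsilon_g$. Then $\eta_{v,f}=\eta_{v,g}=0$, while $|\eta_{v,e}|=2$ and $\sigma_{v,e}\neq0$.
\item If $f$ and $g$ are active, $e$ is not, and $h_e=h_f+h_g$, we require $\varepsilon_f=-\varepsilon_g$. Then $\eta_{v,e}=0$ and $|\eta_{v,f}|=|\eta_{v,g}|=2$. Moreover $\sigma_{v,f}=2h_g$ and $\sigma_{v,g}=2h_f$ are nonzero, since $h_f$ and $h_g$ are odd.
\end{itemize}
In each case \eqref{eq:goal} holds at the three corners of $v$.

It remains to satisfy all the rules simultaneously. Root $T$ at a node and visit the nodes in order of their distance from the root. When a node is visited, at most one of its edges has already received a sign. The rule at that node can be satisfied, and it is preserved by reversing all signs at the node. So it can be satisfied consistently with the earlier choice.
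\end{proof}

We now obtain log-concavity for tensor products of any number of representations of $SL_2$.

\begin{theorem}
\label{thm:sl2}
Let $r,r^+,r^-\in\Z^n_{\geq0}$ satisfy $r^++r^-=2r$, and suppose that $|r|$ is even. Then
\[M(r^+)M(r^-)\leq M(r)^2.\]
\end{theorem}
\begin{proof}
We may assume that $M(r^+)\neq0$, so that $|r^+|$ is even. Then $\delta=r^+-r$ has an even number of odd entries. Append three zeros to each of $r,r^+,r^-$, so that $\delta$ has at least three even entries.

Group the odd entries of $\delta$ into pairs. Take any trivalent tree with one leaf for each even entry and one leaf for each pair. Turn each leaf of the second kind into a node by attaching two new leaves, one for each member of the pair. The resulting tree $T$ is adapted to $\delta$. Proposition \ref{prop:halving} and Theorem \ref{thm:criterion} apply to $(L_T,\pi)$, and Lemma \ref{lem:tree} identifies $F$ with $M$.
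\end{proof}

\begin{namedtheorem}[\ref{thm:kostka}]
Let $\lambda,\lambda^+,\lambda^-$ be partitions with at most two rows, and let $w,w^+,w^-\in\Z^n_{\geq0}$. If $\lambda^++\lambda^-=2\lambda$ and $w^++w^-=2w$, then $K_{\lambda^+w^+}K_{\lambda^-w^-}\leq K_{\lambda w}^2$.
\end{namedtheorem}
\begin{proof}
We may assume that the left side is nonzero. Then $|\lambda^\pm|=|w^\pm|$, and so $|\lambda|=|w|$. The vector $(w,\lambda_1-\lambda_2)$ depends linearly on $(\lambda,w)$, and its sum $2\lambda_1$ is even. Apply \eqref{eq:kostka} and Theorem \ref{thm:sl2}.
\end{proof}

\section{Littlewood-Richardson coefficients}
\label{sec:lr}

\subsection{Two rows}

A coefficient $c^\nu_{\lambda\mu}$ in which $\mu$ has two rows is also a value of $M$, but the argument of $M$ is only piecewise linear in $(\lambda,\mu,\nu)$. We will see that the failure of linearity is of exactly the form controlled by Lemma \ref{lem:monotone}.

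Choose $n$ so large that $\lambda_n=\nu_{n+1}=0$, and put $\lambda_0=+\infty$. For $1\leq i\leq n$, define
\begin{equation}
\label{eq:ell}
\ell_i(\lambda,\nu)=\min(\lambda_{i-1},\nu_i)-\max(\lambda_i,\nu_{i+1}),
\end{equation}
and let $\ell(\lambda,\nu)\in\Z^n$ be the vector with these entries. The following lemma is a form of the classical branching rule from $GL_{k+2}$ to $GL_k\times GL_2$.

\begin{lemma}
\label{lem:branch}
Suppose that $\mu$ has at most two rows and that $|\nu|=|\lambda|+|\mu|$. Write $\ell=\ell(\lambda,\nu)$. If some $\ell_i$ is negative, then $c^\nu_{\lambda\mu}=0$. Otherwise $|\ell|+\mu_1-\mu_2$ is even and
\[c^\nu_{\lambda\mu}=M(\ell_1,\ldots,\ell_n,\mu_1-\mu_2).\]
\end{lemma}
\begin{proof}
The number $c^\nu_{\lambda\mu}$ is the coefficient of $s_\mu(p,q)$ in the skew Schur polynomial
\[s_{\nu/\lambda}(p,q)=\sum_\kappa p^{|\kappa|-|\lambda|}q^{|\nu|-|\kappa|},\]
where $\kappa$ ranges over the partitions for which $\kappa/\lambda$ and $\nu/\kappa$ are horizontal strips. These conditions say precisely that
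\[\max(\lambda_i,\nu_{i+1})\leq\kappa_i\leq\min(\lambda_{i-1},\nu_i)\qquad\mbox{for }1\leq i\leq n.\]
The sum is therefore empty if some $\ell_i<0$. Otherwise the $\kappa_i$ vary independently, and
\[s_{\nu/\lambda}(p,q)=p^aq^b\prod_{i=1}^nh_{\ell_i}(p,q)\]
for some $a,b\geq0$. Both $s_{\nu/\lambda}$ and the product are symmetric, so $a=b$. Comparing degrees gives $|\mu|=2a+|\ell|$, which proves the parity claim. The displayed polynomial is the character of a representation of $GL_2$ whose restriction to $SL_2$ is $V_{\ell_1}\otimes\cdots\otimes V_{\ell_n}$. Now use \eqref{eq:mult}.
\end{proof}

\begin{lemma}
\label{lem:gap}
Let $(\lambda,\nu)$ be the midpoint of $(\lambda^+,\nu^+)$ and $(\lambda^-,\nu^-)$, all six being partitions, and choose $n$ large enough for all of them. Then there are nonnegative integers $\gamma_1,\ldots,\gamma_{n-1}$ such that
\[2\ell(\lambda,\nu)=\ell(\lambda^+,\nu^+)+\ell(\lambda^-,\nu^-)+\sum_{i=1}^{n-1}\gamma_i(e_i+e_{i+1}).\]
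\end{lemma}
\begin{proof}
Let $t_i=\lambda_i-\nu_{i+1}$, and define $t_i^\pm$ in the same way. For $1\leq i\leq n-1$, the pair $\lambda_i,\nu_{i+1}$ appears twice in \eqref{eq:ell}: through its maximum in $\ell_i$, and through its minimum in $\ell_{i+1}$. This maximum and minimum are $\frac12(\lambda_i+\nu_{i+1}\pm|t_i|)$. The two remaining terms, $\min(\lambda_0,\nu_1)=\nu_1$ and $\max(\lambda_n,\nu_{n+1})=0$, are linear. Thus
\[\ell(\lambda,\nu)=\mbox{(a linear function of $\lambda$ and $\nu$)}-\frac12\sum_{i=1}^{n-1}|t_i|\,(e_i+e_{i+1}).\]
The identity follows with $\gamma_i=\frac12\left(|t_i^+|+|t_i^-|\right)-|t_i|$. Since $t_i^++t_i^-=2t_i$, this number is nonnegative by the triangle inequality, and it is an integer because $t_i^+$ and $t_i^-$ have the same parity.
\end{proof}

\begin{namedtheorem}[\ref{thm:main}]
Let $(\lambda^+,\mu^+,\nu^+)$ and $(\lambda^-,\mu^-,\nu^-)$ be triples of partitions whose midpoint $(\lambda,\mu,\nu)$ is again a triple of partitions. If $\mu$ has at most two rows, then $c^{\nu^+}_{\lambda^+\mu^+}\,c^{\nu^-}_{\lambda^-\mu^-}\leq(c^{\nu}_{\lambda\mu})^2$.
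\end{namedtheorem}
\begin{proof}
Since $\mu^++\mu^-=2\mu$, both $\mu^+$ and $\mu^-$ have at most two rows. We may assume that the left side is nonzero. Then $|\nu^\pm|=|\lambda^\pm|+|\mu^\pm|$, and hence $|\nu|=|\lambda|+|\mu|$. By Lemma \ref{lem:branch}, the vectors $\ell^\pm=\ell(\lambda^\pm,\nu^\pm)$ are nonnegative. By Lemma \ref{lem:gap}, so is $\ell=\ell(\lambda,\nu)$. With $\gamma_i$ as in that lemma, set
\[r^+=\Bigl(\ell^++\sum_{i=1}^{n-1}\gamma_i(e_i+e_{i+1}),\ \mu_1^+-\mu_2^+\Bigr),\qquad r^-=\bigl(\ell^-,\ \mu_1^--\mu_2^-\bigr),\qquad r=\bigl(\ell,\ \mu_1-\mu_2\bigr).\]
These vectors lie in $\Z^{n+1}_{\geq0}$ and satisfy $r^++r^-=2r$. Lemma \ref{lem:branch} shows that $|r|$ is even, that $M(r)=c^\nu_{\lambda\mu}$, and that $M(r^-)=c^{\nu^-}_{\lambda^-\mu^-}$. Together with Lemma \ref{lem:monotone}, it also shows that $M(r^+)\geq c^{\nu^+}_{\lambda^+\mu^+}$. Theorem \ref{thm:sl2} now gives
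\[c^{\nu^+}_{\lambda^+\mu^+}\,c^{\nu^-}_{\lambda^-\mu^-}\leq M(r^+)M(r^-)\leq M(r)^2=\left(c^\nu_{\lambda\mu}\right)^2.\qedhere\]
\end{proof}

The inequality extends from midpoints to all integer points of a segment. Write $c(\theta)=c^\nu_{\lambda\mu}$ for a triple $\theta=(\lambda,\mu,\nu)$.

\begin{corollary}
Let $\theta,\theta^+,\theta^-$ be triples of partitions with $\theta=\alpha\theta^++(1-\alpha)\theta^-$, where $0<\alpha<1$. If the partition $\mu$ in $\theta$ has at most two rows, then
\[c(\theta)\geq c(\theta^+)^\alpha\,c(\theta^-)^{1-\alpha}.\]
In particular, for such $\theta$ the stretched coefficients $c^{t\nu}_{t\lambda,t\mu}$, $t=0,1,2,\ldots$, form a log-concave sequence.
\end{corollary}
\begin{proof}
Assume that $c(\theta^+)$ and $c(\theta^-)$ are nonzero. Knutson and Tao \cite{KT} proved that, in each rank, the triples with nonzero coefficient are exactly the integer points of a convex cone. Hence $c$ is positive at every integer point of the segment from $\theta^-$ to $\theta^+$. These points are equally spaced, and at each of them the second partition has at most two rows. By Theorem \ref{thm:main}, the values of $\log c$ at these points form a concave sequence.
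\end{proof}

\subsection{Six rows}

The counterexamples in \cite{CDW} come from semi-invariants of generalized Kronecker quivers. The same source yields counterexamples in which $\mu$ has a bounded number of rows. Exponents below denote repeated parts.

\begin{proposition}
\label{prop:six}
Let
\[\lambda=\bigl((m-1)^3,(m-2)^3,\ldots,1^3\bigr),\qquad\mu=\bigl((m-1)^3,1^3\bigr),\qquad\nu=\bigl(m^3,(m-1)^3,\ldots,1^3\bigr),\]
and let $P(t)=c^{t\nu}_{t\lambda,t\mu}$. Then $P(0)P(2)>P(1)^2$ for all sufficiently large $m$.
\end{proposition}
\begin{proof}
The shape $t\nu/t\lambda$ consists of $m$ rectangles of size $3\times t$, no two of which share a row or a column. So $P(t)$ is the multiplicity of the highest weight $t\mu$ in the $m$th tensor power of the $GL_6$-module $S_{(t^3)}\C^6$.

Write $\C^6=A\oplus B$ with $\dim A=\dim B=3$. By the Borel-Weil theorem and the Cauchy formula, restricting sections to the big cell of the Grassmannian identifies $S_{(t^3)}\C^6$ with $(\det A)^t\otimes R_t$, where
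\[R_t=\bigoplus_{\alpha\subseteq(t^3)}S_\alpha A^*\otimes S_\alpha B\ \subseteq\ \C[\Hom(B,A)].\]
The unipotent radical $\Hom(B,A)$ of the stabilizer of $A$ acts by translations. Thus $P(t)$ is the dimension of the space of polynomials in $R_t^{\otimes m}$ that are invariant under simultaneous translation of the $m$ matrices and that transform under $GL(A)\times GL(B)$ by $(\det A)^{-t}(\det B)^t$.

Any polynomial in $m$ matrices that transforms in this way already lies in $R_t^{\otimes m}$. Indeed, $(\det B)^t$ can occur in the tensor product of $S_\alpha B$ with a polynomial representation only if $\alpha\subseteq(t^3)$. Translation-invariant polynomials are polynomials in $m-1$ differences of the matrices. Therefore $P(t)$ is the dimension of the space of $SL_3\times SL_3$-invariants of degree $3t$ of $m-1$ matrices of size $3\times3$.

Clearly $P(0)=1$. The invariants of degree three form a copy of $\Sym^3\C^{m-1}$, so $P(1)=\binom{m+1}{3}$. The invariants that are multilinear in six given matrices form the space $\bigl((A^*)^{\otimes6}\bigr)^{SL_3}\otimes\bigl(B^{\otimes6}\bigr)^{SL_3}$. Each factor has dimension $5$, the number of standard tableaux of shape $(2,2,2)$. Hence $P(2)\geq25\binom{m-1}{6}$, and
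\[\liminf_{m\to\infty}\frac{P(0)P(2)}{P(1)^2}\geq\frac{25\cdot36}{720}=\frac54.\qedhere\]
\end{proof}

\end{document}
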